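# Global convergence and optimality of iterative SVD imputation for multi-response regression with incomplete outcomes

Claude

*Autonomous unpublished manuscript*

## Abstract

A standard way to fit a low-rank model to incomplete data is to fill in the missing entries, take a truncated singular value decomposition (SVD), and repeat. This iteration is known as Hard-Impute, iterative PCA, or the EM algorithm for factor models. It is also the first step of the PEER procedure for multi-response regression. Its existing guarantees require an accurate starting value. We analyze the unmodified iteration started from zero. The observed fraction may vanish, and the responses may have different unknown observation rates of a common order. For every working rank at least the true rank, the iteration attains the minimax rate over bounded matrices up to logarithmic factors, with no condition on singular values or singular vectors. With the correct rank and a signal-strength condition, it converges linearly to a least squares estimator that is efficient under Gaussian noise and exact in the absence of noise.

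## 1 Introduction

Multi-response regression relates many outcomes to a common set of predictors. When the outcomes are numerous, the coefficient matrix is usually assumed to have low rank, and often to be sparse (Bunea et al., 2012; Mishra et al., 2017). Large studies rarely record every outcome for every subject, so this structure must be learned from an incomplete response matrix.

Dong, Li and Zheng (2021) proposed PEER for this problem. Its first step alternates between imputing the missing responses and truncating an SVD. Its second step regresses each left singular vector on the predictors by the Lasso. Their theory concerns a different first step, namely the global minimizer of a nonconvex least squares problem with a bound on the entries. The iteration does not impose that bound and is not shown to find that minimizer.

This gap is much older than PEER. The same iteration appears in psychometrics (Kiers, 1997), econometrics (Stock and Watson, 2002), machine learning (Mazumder et al., 2010) and multivariate analysis (Josse and Husson, 2012). It is known to decrease the training error. Vu et al. (2022) obtained its local convergence rate for noiseless data, in a neighborhood that shrinks with the observed fraction. Jin et al. (2021) developed asymptotic theory from a consistent initial estimator, with a fixed observation probability and strong factors. To our knowledge, no earlier result shows that the iteration is even consistent from a naive imputation when the observed fraction tends to zero.

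More is known about other algorithms. Klopp (2015) proved minimax bounds for a soft-thresholding variant, and Zhu et al. (2022) proved noiseless local contraction for a regression-based variant. Singular value projection (Jain et al., 2010; Ding and Chen, 2020) divides the residual by the observation probability, so its first iterate already approximates the signal. Nuclear norm minimization (Yan et al., 2026) and Riemannian methods with a multiscale initialization (Cai et al., 2026) achieve exact recovery with optimal or nearly optimal sample sizes. These analyses do not cover plain imputation. Its iterates stay far from the signal for many steps, and an overspecified rank lets them acquire unstable components concentrated on a few rows.

We make three contributions. First, we bound the error along the entire trajectory, for any working rank at least the true rank and for arbitrarily dependent noise. Second, for the correct rank we prove global linear convergence and identify the limit. Third, we prove a restricted isometry inequality for sampled entries that uses only row and column norms, which are the quantities the iteration controls by itself. Together these results give guarantees for the matrices that PEER computes.

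Section 2 describes the model and the algorithm. Section 3 states the results, and Section 4 discusses their limits. The appendices contain the proofs.

## 2 Model and Methodology

### 2.1 Model setting

Consider
$$
Y=M+E\in\mathbb R^{n\times q},\qquad \operatorname{rank}(M)=r^*\ge1, \tag{1}
$$
where $M$ is nonrandom. In multi-response regression, $M=XC^*$ for a design matrix $X$ and a coefficient matrix $C^*$. We observe the entries of $Y$ in a set $\Omega$. Write $\delta_{ij}=1\{(i,j)\in\Omega\}$, $(\mathcal PA)_{ij}=\delta_{ij}A_{ij}$, and
$$
f(A)=\tfrac12\|\mathcal P(Y-A)\|_F^2 .
$$

Let $N=n+q\ge3$ and $\ell=\log N$. The Frobenius, operator, nuclear and entrywise maximum norms are $\|\cdot\|_F$, $\|\cdot\|_{op}$, $\|\cdot\|_*$ and $\|\cdot\|_{\max}$. We write $\|A\|_{rc}$ for the largest Euclidean norm of a row or column of $A$, and $d_k(A)$ for its $k$th singular value.

The orthogonal projectors onto the column and row spaces of $A$ are $U_A$ and $V_A$. The tangent space at $A$ is $T_A=\{U_A\Xi_1+\Xi_2V_A:\Xi_1,\Xi_2\in\mathbb R^{n\times q}\}$, and $\Pi_A$ is the orthogonal projection onto it.

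### 2.2 Iterative SVD imputation

Fix a working rank $r\le\min(n,q)$. Let $\mathbb T_r$ denote SVD truncation at rank $r$, with ties broken arbitrarily. The algorithm is
$$
A_0=0,\qquad Z_t=A_t+\mathcal P(Y-A_t),\qquad A_{t+1}=\mathbb T_r(Z_t). \tag{2}
$$
This is the iteration in Algorithm 1 of Dong et al. (2021). They start from the observed column means, which are zero once the observed responses have been centered.

Our analysis rests on a change of scale. Suppose for the moment that each entry is observed with probability $\alpha$, and put $\vartheta_t=1-(1-\alpha)^t$. We show that passing from $A_t/\vartheta_t$ to $A_{t+1}/\vartheta_{t+1}$ is exactly one majorization-minimization step for
$$
A\mapsto\frac{1-\vartheta_t}{2}\,\|A-\alpha^{-1}\mathcal PY\|_F^2+\frac{\vartheta_t}{\alpha}\,f(A). \tag{3}
$$
At $t=0$ this is the inverse-probability-weighted loss of Koltchinskii et al. (2011), and the first SVD minimizes it globally over matrices of rank at most $r$. The loss then deforms into least squares. Since $\vartheta_t$ has total variation one, the error accumulated along the way can be controlled without any spectral gap.

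## 3 Theoretical properties

### 3.1 Technical conditions

**Condition 3.1.** The $\delta_{ij}$ are independent with means $\pi_{ij}\in[\alpha,\omega\alpha]$, where $1/N\le\alpha\le1$ and $\omega\ge1$ is a constant.

Throughout, $c$, $C$ and the constants implicit in $\lesssim$ and $\asymp$ depend only on $\omega$. Define
$$
\pi_j=\frac1n\sum_i\pi_{ij},\qquad b=\big\|\big((\pi_{ij}/\pi_j-1)M_{ij}\big)_{ij}\big\|_{op},\qquad m=\alpha nq,\qquad t_0=\lceil\ell/\alpha\rceil .
$$

**Condition 3.2.** There are nonrandom numbers $\rho,\nu,\xi$ such that $\|M\|_{rc}+\sqrt{\ell/\alpha}\,\|M\|_{\max}\le\rho$ and, with probability at least $1-\xi$,
$$
\|\mathcal PE\|_{op}\le\alpha\nu,\qquad\|\mathcal PE\|_{rc}\le\sqrt\alpha\,\rho .
$$

**Condition 3.3.** The working rank is $r=r^*$, and $E$ is independent of $\Omega$. With $d=d_r(M)$ and a sufficiently small constant $c_0=c_0(\omega)$,
$$
\eta:=\frac{\sqrt r\,\big(\nu+b+\rho\sqrt{\ell^3/\alpha}\big)}{d}\le c_0 .
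$$

**Condition 3.4.** We have $\pi_{ij}=\pi_j$, $\|M\|_{\max}\le L$ and $N\alpha\ge\ell^2$. The errors are independent of each other and of $\Omega$, with $\mathbb Ee^{xE_{ij}}\le e^{x^2\sigma^2/2}$ for all real $x$.

Under Condition 3.1, $m$ is the order of the expected sample size. The quantity $b$ vanishes when the observation probability depends only on the response. The algorithm knows none of these probabilities.

Condition 3.2 names the sizes of the signal and the noise. It allows $E$ to contain an approximation error or to depend on $\Omega$, as it does after centering by observed means. Condition 3.3 is needed only for convergence to a limit. Condition 3.4 specializes the results to bounded signals and sub-Gaussian errors, as in Dong et al. (2021).

### 3.2 Main results

We begin with two lemmas. The first shows that the iteration controls its own row and column norms.

**Lemma 1.** *For any $Y$, any $\Omega$ and any starting matrix of rank at most $r$,*
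$$
\|A_{t+1}\|_{rc}^2\le\|A_t\|_{rc}^2+\|\mathcal PY\|_{rc}^2,\qquad
f(A_{t+1})\le f(A_t)-\tfrac14\|\Pi_{A_t}\mathcal P(Y-A_t)\|_F^2 .
$$

The usual restricted strong convexity bounds (Negahban and Wainwright, 2012) require control of individual entries. The second lemma shows that rows and columns suffice.

**Lemma 2.** *Under Condition 3.1, with probability at least $1-N^{-7}$, for every $k$ and every $\Delta$ of rank at most $k$,*
$$
c\alpha\|\Delta\|_F^2-Ck\ell^2\|\Delta\|_{rc}^2\le\|\mathcal P\Delta\|_F^2\le C\alpha\|\Delta\|_F^2+Ck\ell^2\|\Delta\|_{rc}^2 .
$$

Let $\theta_{tj}=1-(1-\pi_j)^t$ and $D_t=\operatorname{diag}(\theta_{t1},\dots,\theta_{tq})$.

**Theorem 3.1 (Error along the trajectory).** *Under Conditions 3.1 and 3.2, with probability at least $1-\xi-N^{-5}$, for all $r\ge r^*$ and all $t\ge0$,*
$$
\|A_t-MD_t\|_F\le C\sqrt r\left\{\nu+b+\rho\ell\sqrt{\frac{\ell+\alpha t}{\alpha}}\right\}. \tag{4}
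$$
*In particular, $\|A_t-M\|_F$ is at most $(1-\alpha)^t\|M\|_F$ plus the right side of (4).*

No singular value of $M$ appears in (4). The theorem also describes the speed of the algorithm: the iterates follow the path $MD_t$, which takes order $1/\alpha$ steps to approach $M$.

The term involving $\rho$ cannot be removed. Let $n=q$, $\pi_{ij}=1/2$ and $E=0$, and let $M$ have $r$ rows of ones and zeros elsewhere. With working rank $r$, we have $A_t=\mathcal PM$ for all $t\ge1$. The squared error stays near $rq/2\asymp r\rho^2/\alpha$. For the same data with $r\ge C\ell^3$, the next theorem gives exact recovery at working rank one.

Following Candès and Plan (2010), define the error of an oracle that knows the tangent space:
$$
\Delta^{or}=\arg\min_{\Delta\in T_M}\|\mathcal P(E-\Delta)\|_F .
$$

**Theorem 3.2 (Global convergence).** *Under Conditions 3.1–3.3, there is a constant $K$ such that the following hold with probability at least $1-\xi-N^{-5}$.*

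*(a) The loss $f$ has a unique minimizer $\widehat A$ over $\mathcal S=\{A:\operatorname{rank}(A)\le r,\ \|A\|_{rc}\le K\rho\sqrt\ell\}$. The norm constraint is inactive, and $\|\widehat A-M\|_F\le C\sqrt r\,\nu$.*

*(b) For all $t\ge t_0$, $\ \|A_t-\widehat A\|_F\le C\eta d\,(1-c\alpha)^{t-t_0}$.*

*(c) $\|\widehat A-M-\Delta^{or}\|_F\le C\eta\sqrt r\,\nu$.*

*If the iteration starts instead from a matrix $A_0$ of rank at most $r$ with $\|A_0\|_{rc}\le\rho$ and $\|A_0-M\|_F\le\sqrt r\,b'$, the theorem holds with $b'$ in place of $b$ and $0$ in place of $t_0$.*

Suppose that $E=0$, $b=0$, and $M$ has condition number $\kappa$. Suppose also that $M$ is $\mu$-incoherent, meaning $\|U_M\|_{rc}^2\le\mu r/n$ and $\|V_M\|_{rc}^2\le\mu r/q$. Theorem 3.2 then gives $A_t\to M$ whenever
$$
m\ge C\mu\kappa^2r^2N\log^3N .
$$
For comparison, the bound for singular value projection listed by Cai et al. (2026) is of order $\mu^2\kappa^4r^2N\log N$ for square matrices.

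We now specialize to the regression setting. Put $B_n=(\sigma+L)\sqrt{rN\ell^3/m}$, and let $[A]_L$ denote $A$ with its entries clipped to $[-L,L]$.

**Theorem 3.3 (Statistical rates).** *Assume Conditions 3.1 and 3.4, and fix $r\ge r^*$. The following hold with probability at least $1-N^{-4}$.*

*(a) $\|A_t-M\|_F/\sqrt{nq}\lesssim B_n$ for $t_0\le t\le10t_0$.*

*(b) $\|[A_t]_L-M\|_F/\sqrt{nq}\lesssim B_n$ for all $t\ge t_0$.*

*(c) If $r=r^*$ and $d_r(M)\ge C\sqrt{nq}\,B_n$, then $A_t$ converges linearly to $\widehat A$, and $\|\widehat A-M\|_F/\sqrt{nq}\lesssim\sigma\sqrt{rN/m}$.*

Clipping in (b) is applied only to the output. For Gaussian errors and $m\gtrsim rN$, the minimax error over bounded rank-$r$ matrices is at least of order $\min(\sigma,L)\sqrt{rN/m}$ (Koltchinskii et al., 2011; Klopp, 2015). Thus (a) and (b) are optimal up to logarithms when $\sigma\asymp L$.

In case (c) the leading constant can also be identified. Let the errors be $N(0,\sigma^2)$ with $\sigma>0$, take $\nu\asymp\sigma\sqrt{N/\alpha}$, and let $N\to\infty$ and $\eta\to0$. Given $\Omega$, the oracle error is Gaussian on $T_M$ with covariance $\sigma^2(\Pi_M\mathcal P\Pi_M)^{-1}$, the inverse Fisher information. By Lemma 3(c) below, its $r(N-r)$ eigenvalues are of order $\sigma^2/\alpha$. The remainder in Theorem 3.2(c) is therefore negligible, and
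$$
\|\widehat A-M\|_F^2=(1+o_P(1))\,\sigma^2\operatorname{tr}\{(\Pi_M\mathcal P\Pi_M)^{-1}\}.
$$
This is the Cramér–Rao value. Chen et al. (2019) obtained such efficiency for debiased estimators under uniform sampling.

Finally, the proof of Theorem 3.1 of Dong et al. (2021) uses the first step of PEER only through its Frobenius error. Theorem 3.3 can therefore replace their Lemma 2, so that their second-step analysis applies to the computed matrices. With an overspecified rank this costs one factor of $\ell$. In case (c), their rate $\max(\sigma,L)\sqrt{rN\ell/m}$ improves to $\sigma\sqrt{rN/m}$, which vanishes with the noise.

## 4 Discussion

Iterative SVD imputation is statistically sound without reweighting, penalization or sample splitting. An overspecified rank preserves a near-minimax rate, and the correct rank gives convergence to an efficient estimator.

Several questions remain open.

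- The sample size for exact recovery exceeds the optimal order by a factor $r\kappa^2\ell^2$. We do not know how much of this is intrinsic to the algorithm.
- If the observation probabilities vary across both subjects and responses, $b$ can be large. Theorem 3.2 then needs a warm start.
- We have not analyzed the column-mean start on uncentered data, or stopping rules based on a tolerance.

## Appendix A. Proofs of main results

In the appendices, $\|\cdot\|$ denotes the Frobenius or Euclidean norm. We use two published inequalities.

**(T1)** (Tropp, 2012, Theorem 1.1.) Let $S$ be a sum of independent positive semidefinite $k\times k$ matrices of operator norm at most $\beta$. With probability at least $1-2e^{-x}$,
$$
\lambda_{\max}(S)\le2\lambda_{\max}(\mathbb ES)+C\beta(x+\log k),\qquad
\lambda_{\min}(S)\ge\tfrac12\lambda_{\min}(\mathbb ES)-C\beta(x+\log k).
$$

**(T2)** (Bandeira and van Handel, 2016, Corollary 3.12 and Remark 3.13.) Let an $n\times q$ matrix have independent centered entries bounded by $\beta$, whose variances sum to at most $v$ in every row and column. With probability at least $1-e^{-x}$, its operator norm is at most $C\sqrt v+C\beta\sqrt{x+\ell}$.

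We need two further lemmas. All lemmas are proved in Appendix B.

**Lemma 3.** *Under Conditions 3.1 and 3.2, the following hold with probability at least $1-N^{-7}$.*

*(a) $\|\mathcal PM\|_{rc}\le C\sqrt\alpha\rho$. The matrix $H_{ij}=(\delta_{ij}/\pi_j-1)M_{ij}$ satisfies $\|H\|_{op}\le b+C\rho/\sqrt\alpha$.*

*(b) Every $G$ supported on $\Omega$ satisfies $\|G\|_{op}\le C\sqrt\alpha\|G\|+C\ell^{3/2}\|G\|_{rc}$.*

*(c) If Condition 3.3 holds, then $\frac\alpha4\|\Xi\|^2\le\|\mathcal P\Xi\|^2\le3\omega\alpha\|\Xi\|^2$ for all $\Xi\in T_M$.*

**Lemma 4.** *Let $A,A'$ have rank $r$, $r$th singular value at least $d/2$, and $rc$-norm at most $R$. Put $Q(A,A')=(I-U_A)A'(I-V_A)$, the component of $A'-A$ orthogonal to $T_A$. Then*
$$
\|U_A\|_{rc}\le\frac{2R}d,\qquad\|U_A-U_{A'}\|_{op}\le\frac{2\|A'-A\|}d,
$$
*the same bounds hold for $V$, and*
$$
\|Q(A,A')\|_*\le\frac{2\|A'-A\|^2}d,\qquad\|Q(A,A')\|_{rc}\le\frac{4R\|A'-A\|}d .
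$$

We work on the event where Lemmas 2 and 3 and the noise bounds of Condition 3.2 hold. On this event, Lemma 1 gives
$$
\|A_t\|_{rc}^2\le\|A_0\|_{rc}^2+C\alpha t\rho^2. \tag{A.1}
$$

### A.1 Proof of Theorem 3.1

**Weights.** Put
$$
\vartheta_t=1-(1-\alpha)^t,\qquad w_{tj}=\frac{\pi_j\theta_{t+1,j}}{\alpha\vartheta_{t+1}},\qquad\gamma_t=\alpha e^{-\alpha t/2}.
$$
We have $\alpha t/(1+\alpha t)\le\vartheta_t\le\min(1,\alpha t)$. Concavity of $p\mapsto1-(1-p)^t$ gives $\vartheta_t\le\theta_{tj}\le\omega\vartheta_t$, so $1\le w_{tj}\le\omega^2$. We claim that for $t\ge1$,
$$
|\theta_{tj}-\theta_{t-1,j}|+|w_{tj}-w_{t-1,j}|\le C\gamma_t. \tag{A.2}
$$
The first difference is $\pi_j(1-\pi_j)^{t-1}\le C\gamma_t$. For the second, let $x=1-\pi_j\le y=1-\alpha$. Expanding the geometric sums,
$$
0\le\theta_{tj}\vartheta_{t+1}-\theta_{t+1,j}\vartheta_t=\alpha\pi_j\sum_{s=0}^{t-1}(xy)^s(y^{t-s}-x^{t-s})\le\alpha\pi_j^2t^2y^{t-1}.
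$$
Dividing by $\vartheta_t\vartheta_{t+1}\ge\vartheta_t^2$ bounds the second difference by $C\alpha(1+\alpha t)^2y^{t-1}\le C\gamma_t$.

**A descent inequality.** Set $\Delta_0=0$ and $\Delta_t=A_tD_t^{-1}-M$ for $t\ge1$. For every $t\ge0$, we then have $A_t=(M+\Delta_t)D_t$ and $\operatorname{rank}(M+\Delta_t)\le r$. Define
$$
W^t=H(I-D_t)+(\mathcal PE)D_1^{-1},
$$
$$
F_t(\Delta)=\sum_{i,j}w_{tj}\left\{\frac12\Big(1-\theta_{tj}+\theta_{tj}\frac{\delta_{ij}}{\pi_j}\Big)\Delta_{ij}^2-W^t_{ij}\Delta_{ij}\right\}.
$$
Up to a term that does not depend on $\Delta$,
$$
\tfrac12\|(M+\Delta)D_{t+1}-Z_t\|^2=\alpha\vartheta_{t+1}F_t(\Delta)+\tfrac12\sum_{i,j}\theta_{tj}\theta_{t+1,j}(1-\delta_{ij})(\Delta-\Delta_t)_{ij}^2. \tag{A.3}
$$

To verify this, fix an entry and drop its indices. Write $\theta,\theta'$ for $\theta_{tj},\theta_{t+1,j}$, and let $x=M+\Delta$ and $x_t=M+\Delta_t$. The entry of $Z_t$ is $z=\delta Y+(1-\delta)\theta x_t$. Up to terms free of $x$,
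$$
\tfrac12(\theta'x-z)^2=\tfrac12\theta\theta'(1-\delta)(x-x_t)^2+\theta'\big\{\tfrac12(\theta'-\theta+\theta\delta)x^2-\delta Yx\big\}.
$$
Substituting $\theta'-\theta=\pi_j(1-\theta)$ and expanding around $M$ gives (A.3).

The left side of (A.3) is minimized by $\Delta_{t+1}$ subject to $\operatorname{rank}(M+\Delta)\le r$, and $\Delta_t$ is feasible. Hence
$$
F_t(\Delta_{t+1})\le F_t(\Delta_t)\qquad(t\ge0). \tag{A.4}
$$

**Accumulation of errors.** Let $\zeta=\|H\|_{op}+\nu$. For $\Delta$ of rank at most $2r$, put
$$
\psi(\Delta)=r\zeta^2+r\ell^2\|\Delta\|_{rc}^2/\alpha .
$$
The weights act by multiplication with a diagonal matrix, so the linear part of $F_t(\Delta)$ is at most $C\zeta\sqrt r\|\Delta\|$ in absolute value. If $\vartheta_t\le1/(2\omega)$, the quadratic part is at least $\|\Delta\|^2/4$. Otherwise it is at least $\|\mathcal P\Delta\|^2/(4\omega^2\alpha)$. In either case, Lemma 2 yields
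$$
\|\Delta\|^2\le C\max\{F_t(\Delta),0\}+C\psi(\Delta). \tag{A.5}
$$
By (A.2) and the upper bound in Lemma 2,
$$
|F_t(\Delta)-F_{t-1}(\Delta)|\le C\gamma_t\Big\{\|\Delta\|^2+\frac{\|\mathcal P\Delta\|^2}\alpha+\zeta\sqrt r\|\Delta\|\Big\}\le C\gamma_t\{\|\Delta\|^2+\psi(\Delta)\}. \tag{A.6}
$$

Let $g_t=\max\{F_{t-1}(\Delta_t),0\}$ and $\psi_t=\psi(\Delta_t)$. Since $F_0(0)=0$, inequalities (A.4)–(A.6) give
$$
g_1=0,\qquad g_{t+1}\le(1+C\gamma_t)g_t+C\gamma_t\psi_t .
$$
By (A.1), $\|\Delta_t\|_{rc}\le\rho+C\rho\sqrt{\alpha t}/\vartheta_t$. Therefore
$$
\psi_t\le r\zeta^2+\frac{Cr\ell^2\rho^2}{\alpha}\Big(\alpha t+\frac1{\alpha t}\Big).
$$
We have $\sum_{t\ge1}\gamma_t\le C$ and $\sum_{t\ge1}\gamma_t\{\alpha t+1/(\alpha t)\}\le C\log(e/\alpha)\le C\ell$. Iterating the recursion gives $g_t\le Cr(\zeta^2+\ell^3\rho^2/\alpha)$ for all $t$.

Finally, (A.5) gives
$$
\|A_t-MD_t\|^2=\|\Delta_tD_t\|^2\le C\vartheta_t^2(g_t+\psi_t).
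$$
Using $\vartheta_t^2\le\min(1,\alpha t)$ and Lemma 3(a) proves (4). The last assertion follows from $\|I-D_t\|_{op}\le(1-\alpha)^t$. ∎

### A.2 Proof of Theorem 3.2

Put $R=K\rho\sqrt\ell$ and $\epsilon=K\eta$. The constants $c,C$ in this proof do not depend on $K$, provided $K$ is large and $\epsilon$ is small. We choose $K$ first and then $c_0$. We repeatedly use
$$
\sqrt r\,\nu\le\epsilon d,\qquad r\ell^2R^2\le\alpha\epsilon^2d^2,\qquad d\le\|M\|\le\sqrt N\rho .
$$
For $s\in\{0,1/N,\dots,1\}$, let $Y_s=M+sE$ and $f_s(A)=\frac12\|\mathcal P(Y_s-A)\|^2$. Then $\|\mathcal PY_s\|_{rc}\le C\sqrt\alpha\rho$.

**Localization.** For $A\in\mathcal S$,
$$
f_s(A)-f_s(M)=\tfrac12\|\mathcal P(A-M)\|^2-s\langle\mathcal PE,A-M\rangle .
$$
Lemma 2 therefore gives
$$
c\alpha\|A-M\|^2-C\alpha\epsilon^2d^2\le f_s(A)-f_s(M)\le C\alpha\|A-M\|^2+C\alpha\epsilon^2d^2. \tag{A.7}
$$
By (A.1),
$$
A_t\in\mathcal S\quad\text{for }t\le cK^2\ell/\alpha. \tag{A.8}
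$$
This range includes $t_0$, and Theorem 3.1 gives $\|A_{t_0}-M\|\le C\epsilon d$. These are the only facts about the starting value that we use. They also hold for the warm start, with $0$ in place of $t_0$.

Fix $C_1$ so that $f(A_{t_0})-f(M)$ and all the numbers $\frac12\|\mathcal PY_s\|_{rc}^2$ are at most $C_1\alpha\epsilon^2d^2$. By (A.7), there is a constant $C_2$ such that
$$
\mathcal N=\{A\in\mathcal S:\|A-M\|\le C_2\epsilon d\}
$$
contains every $A\in\mathcal S$ with $f_s(A)\le f_s(M)+C_1\alpha\epsilon^2d^2$ for some $s$.

Members of $\mathcal N$ have $r$th singular value at least $d/2$. For $A,A'\in\mathcal N$, Lemmas 2 and 4 give
$$
\|Q(A,A')\|+\alpha^{-1/2}\|\mathcal PQ(A,A')\|\le C\epsilon\|A'-A\|. \tag{A.9}
$$

**Regular points.** Let $\Lambda_i=\operatorname{diag}(\delta_{i1},\dots,\delta_{iq})$ and $\Lambda^j=\operatorname{diag}(\delta_{1j},\dots,\delta_{nj})$. Define
$$
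\chi(A)=\max\Big\{\max_i\|\Lambda_i(V_A-V_M)\|_{op},\ \max_j\|\Lambda^j(U_A-U_M)\|_{op}\Big\}.
$$
For $A\in\mathcal N$, each $\Xi\in T_A$ equals $U_A\Xi+(I-U_A)\Xi V_A$. Put $\widetilde\Xi=U_M\Xi+(I-U_A)\Xi V_M\in T_M$. Then
$$
\|\Xi-\widetilde\Xi\|\le C\epsilon\|\Xi\|,\qquad\|\mathcal P(\Xi-\widetilde\Xi)\|\le2\chi(A)\|\Xi\|. \tag{A.10}
$$
The first bound is from Lemma 4. The second follows by treating one summand column by column and the other row by row. The same construction works with $A$ and $M$ interchanged.

Call $A^\circ\in\mathcal N$ *$s$-regular* if $\chi(A^\circ)\le\sqrt\alpha/10$ and $G^\circ=\mathcal P(Y_s-A^\circ)$ is orthogonal to $T_{A^\circ}$. At such a point, (A.10) and Lemma 3(c) give
$$
\|\mathcal P\Xi\|^2\asymp\alpha\|\Xi\|^2\qquad(\Xi\in T_{A^\circ}). \tag{A.11}
$$

Take $\Xi=e_ie_i^{\mathsf T}A^\circ\in T_{A^\circ}$. The equation $\langle G^\circ,\Xi\rangle=0$ implies $\|\mathcal P\Xi\|\le\|\mathcal PY_s\|_{rc}$. The same argument applies to columns, so (A.11) yields
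$$
\|\mathcal PA^\circ\|_{rc}\le C\sqrt\alpha\rho,\qquad\|A^\circ\|_{rc}\le C\rho. \tag{A.12}
$$
Lemma 2 gives $\|\mathcal P(A^\circ-M)\|\le C\sqrt\alpha\epsilon d$. Applying Lemma 3(b) to this matrix,
$$
\|G^\circ\|_{op}\le\alpha\nu+C\alpha\epsilon d+C\ell^{3/2}\sqrt\alpha\rho\le C\alpha\epsilon d .
$$

Now let $A\in\mathcal N$, and put $\Delta=A-A^\circ$, $Q=Q(A^\circ,A)$ and $Q'=Q(A,A^\circ)$. Then $\Delta-Q\in T_{A^\circ}$ and $\Delta+Q'=\Pi_A\Delta$. By (A.9) and (A.11), $\|\mathcal P\Delta\|^2\asymp\alpha\|\Delta\|^2$. By Lemma 4, $|\langle G^\circ,Q\rangle|+|\langle G^\circ,Q'\rangle|\le C\alpha\epsilon\|\Delta\|^2$. Consequently
$$
f_s(A)-f_s(A^\circ)=\tfrac12\|\mathcal P\Delta\|^2-\langle G^\circ,Q\rangle\asymp\alpha\|A-A^\circ\|^2. \tag{A.13}
$$
Similarly,
$$
\langle\mathcal P(A-Y_s),\Pi_A\Delta\rangle=\|\mathcal P\Delta\|^2+\langle\mathcal P\Delta,\mathcal PQ'\rangle-\langle G^\circ,Q+Q'\rangle\ge c\alpha\|\Delta\|^2,
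$$
and hence
$$
\|\Pi_A\mathcal P(Y_s-A)\|\ge c\alpha\|A-A^\circ\|. \tag{A.14}
$$

**Existence of a regular minimizer.** We use a leave-one-out comparison, in the spirit of Ma et al. (2020), while increasing $s$.

Condition on $E$. For each $s$ and $i$, let $A_s^{(i)}$ minimize $f_s$ over the members of $\mathcal S$ whose $i$th row is zero. On this set, row $i$ contributes only a constant to $f_s$. We may therefore choose $A_s^{(i)}$ as a function of the indicators outside row $i$. With $J=V_{A_s^{(i)}}-V_M$, a conditional application of (T1) gives
$$
\|\Lambda_iJ\|_{op}^2\le2\omega\alpha\|J\|_{op}^2+C\ell\|J\|_{rc}^2. \tag{A.15}
$$
With probability at least $1-N^{-7}$, this holds for all $s$ and $i$, together with its analogue for columns. We work on that event as well.

Suppose that $\widehat A_s$ minimizes $f_s$ over $\mathcal S$ and is $s$-regular. Setting its $i$th row to zero shows that
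$$
f_s(A_s^{(i)})\le f_s(\widehat A_s)+\tfrac12\|\mathcal PY_s\|_{rc}^2 .
$$
Thus $A_s^{(i)}\in\mathcal N$, and (A.13) gives $\|A_s^{(i)}-\widehat A_s\|\le C\rho$. By Lemma 4, the right side of (A.15) is at most $C\alpha\epsilon^2$, and $\|V_{\widehat A_s}-V_{A_s^{(i)}}\|_{op}\le C\rho/d\le C\epsilon\sqrt\alpha$. Treating columns in the same way, we obtain
$$
\chi(\widehat A_s)\le C\epsilon\sqrt\alpha. \tag{A.16}
$$

We now show by induction that such a minimizer exists for every $s$. For $s=0$, take $M$. Given $\widehat A_s$, let $s'=s+1/N$ and let $\widehat A_{s'}$ minimize $f_{s'}$ over the compact set $\mathcal S$. It lies in $\mathcal N$ because $M\in\mathcal S$. By (A.13) and its optimality,
$$
c\alpha\|\widehat A_{s'}-\widehat A_s\|^2\le f_s(\widehat A_{s'})-f_s(\widehat A_s)\le N^{-1}\langle\mathcal PE,\widehat A_{s'}-\widehat A_s\rangle .
$$
So $\|\widehat A_{s'}-\widehat A_s\|\le C\epsilon d/N$, and (A.12) gives $\|\widehat A_{s'}\|_{rc}\le C\rho<R$. The norm constraint is inactive, so the gradient of $f_{s'}$ is orthogonal to $T_{\widehat A_{s'}}$. By (A.16) and Lemma 4,
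$$
\chi(\widehat A_{s'})\le C\epsilon\sqrt\alpha+C\epsilon/N\le\sqrt\alpha/10 .
$$
Hence $\widehat A_{s'}$ is $s'$-regular. The constants do not accumulate, since (A.12) and (A.16) hold at every regular minimizer.

Put $\widehat A=\widehat A_1$. Every minimizer of $f$ over $\mathcal S$ lies in $\mathcal N$, so (A.13) gives uniqueness. Applying (A.13) at $s=0$ and $A^\circ=M$,
$$
\alpha\|\widehat A-M\|^2\asymp\tfrac12\|\mathcal P(\widehat A-M)\|^2\le\langle\mathcal PE,\widehat A-M\rangle\le\alpha\nu\sqrt{2r}\,\|\widehat A-M\|. \tag{A.17}
$$
This proves (a).

**Linear convergence.** We know that $A_{t_0}\in\mathcal N$. Suppose that $A_{t_0},\dots,A_t\in\mathcal N$. Lemma 1, (A.13) and (A.14) show that each of these steps multiplies $f(\cdot)-f(\widehat A)$ by at most $1-c\alpha$. Using (A.13) again and decreasing $c$,
$$
\|A_t-\widehat A\|\le C\epsilon d\,(1-c\alpha)^{t-t_0}. \tag{A.18}
$$

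Since $f(A_{t+1})\le f(A_{t_0})$, the induction continues once we show $A_{t+1}\in\mathcal S$. If $t+1\le cK^2\ell/\alpha$, this is (A.8). Otherwise, for large $K$, the right side of (A.18) is at most $Cd/N\le C\rho$. Then (A.12) gives $\|A_t\|_{rc}\le C\rho$, and Lemma 1 gives $\|A_{t+1}\|_{rc}\le C\rho\le R$. This proves (b).

**Oracle expansion.** Let $\widehat\Delta=\widehat A-M$, $Q=Q(M,\widehat A)$ and $\Xi=\Delta^{or}-\widehat\Delta+Q\in T_M$. Let $\widetilde\Xi\in T_{\widehat A}$ be as in (A.10). The normal equations for $\Delta^{or}$ and $\widehat A$ give
$$
\|\mathcal P\Xi\|^2=\langle\mathcal PE,\Xi-\widetilde\Xi\rangle-\langle\mathcal P\widehat\Delta,\mathcal P(\Xi-\widetilde\Xi)\rangle+\langle\mathcal PQ,\mathcal P\Xi\rangle .
$$
The matrix $\Xi-\widetilde\Xi$ has rank at most $4r$. By (A.9), (A.10), (A.16), (A.17) and Lemma 3(c), each term on the right is at most $C\alpha\epsilon\sqrt r\,\nu\|\Xi\|$ in absolute value. The left side is at least $\alpha\|\Xi\|^2/4$. Thus $\|\Xi\|\le C\epsilon\sqrt r\,\nu$. The same bound holds for $\|Q\|$ by (A.9), which proves (c). ∎

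### A.3 Proof of Theorem 3.3

With probability at least $1-N^{-7}$, we have $\|E\|_{\max}\le C\sigma\sqrt\ell$. Truncating the errors at this level changes each mean by at most $\sigma N^{-2}$. Applying (T2) to the truncated, sampled and recentered errors gives
$$
\|\mathcal PE\|_{rc}\le\|\mathcal PE\|_{op}\le C\sigma(\sqrt{N\alpha}+\ell)\le C\sigma\sqrt{N\alpha}
$$
outside a further event of probability $N^{-7}$. Condition 3.2 therefore holds with $\rho=C(\sigma+L)\sqrt N$, $\nu=C\sigma\sqrt{N/\alpha}$ and $\xi=2N^{-7}$. Also $b=0$ and $(1-\alpha)^{t_0}\|M\|\le\rho$. Parts (a) and (c) follow from Theorems 3.1 and 3.2.

For (b), we count sign patterns, as in Srebro et al. (2004). Part (a), (A.1), Lemma 2 and monotonicity of the loss give
$$
f(A_t)-f(M)\le CmB_n^2\qquad(t\ge t_0).
$$
Let $L'=L+C\sigma\sqrt\ell\ge\max(\|Y\|_{\max},\sigma)$. Obtain $\Gamma_t$ by rounding the entries of $[A_t]_{L'}$ down to multiples of $L'/N^2$. Clipping does not increase $f$, and rounding increases it by at most $L'^2$.

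Write $A_t$ as a product of an $n\times r$ matrix and an $r\times q$ matrix. Then $\Gamma_t$ is determined by the signs of $nq(2N^2+1)$ fixed quadratic polynomials in $rN$ variables. Any $h$ quadratics in $k\le h$ variables have at most $(Ch/k)^k$ sign patterns (Warren, 1968; Pollack and Roy, 1993). So every $\Gamma_t$ lies in a nonrandom set of size at most $e^{CrN\ell}$.

Fix $\Gamma$ in this set, and put $\Delta=\Gamma-M$ and $\lambda=1/(2L'^2)$. Since $|\Delta_{ij}|\le2L'$ and $\lambda\sigma^2\le1/2$,
$$
\mathbb Ee^{\lambda\{f(M)-f(\Gamma)\}}\le\prod_{i,j}\big(1-\pi_{ij}+\pi_{ij}e^{-\lambda\Delta_{ij}^2/4}\big)\le e^{-\lambda\alpha\|\Delta\|^2/8}.
$$
By Markov's inequality and a union bound, with probability at least $1-N^{-7}$ all such $\Gamma$ satisfy
$$
\alpha\|\Gamma-M\|^2/8\le f(\Gamma)-f(M)+CL'^2rN\ell .
$$
Hence $\|\Gamma_t-M\|^2\le CnqB_n^2$ for all $t\ge t_0$. Undoing the rounding changes the norm by at most $L'/N$. Clipping further to $[-L,L]$ cannot increase the error. ∎

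## Appendix B. Proofs of Lemmas

### B.1 Proof of Lemma 1

We have $A_{t+1}=Z_tV_{A_{t+1}}=U_{A_{t+1}}Z_t$, so truncation does not increase the norm of any row or column. The matrix $Z_t$ equals $Y$ on $\Omega$ and $A_t$ elsewhere. This proves the first inequality.

Let $G=\mathcal P(Y-A_t)$. Both $A_t+U_{A_t}G$ and $A_t+GV_{A_t}$ have rank at most $r$. Therefore
$$
2f(A_{t+1})\le\|Z_t-A_{t+1}\|^2\le\|G\|^2-\max\{\|U_{A_t}G\|^2,\|GV_{A_t}\|^2\}\le2f(A_t)-\tfrac12\|\Pi_{A_t}G\|^2 .
$$
∎

### B.2 Proof of Lemma 2

We combine random-hyperplane sketches (Charikar, 2002) with a level-set argument similar to that of Haviv and Regev (2016). We may assume $k\le\min(n,q)$ and $\|\Delta\|_{rc}=1$. Consider the scales $\tau=2^{-1},\dots,2^{-\lceil\log_2N\rceil}$.

**Encoding the level sets.** For each $k$ and $\tau$, we construct a nonrandom family of at most $\exp(Ck\ell/\tau^2)$ sets. For every such $\Delta$, the family contains a set $S_\tau$ with
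$$
\{(i,j):|\Delta_{ij}|>\tau\}\subset S_\tau\subset\{(i,j):|\Delta_{ij}|>\tau/2\}. \tag{B.1}
$$

Take a compact SVD $\Delta=U\Sigma V^{\mathsf T}$. Let $u_i,\bar u_i,v_j,\bar v_j$ be the rows of $U,U\Sigma,V,V\Sigma$. All have norm at most one, and
$$
\Delta_{ij}=\langle u_i,\bar v_j\rangle=\langle\bar u_i,v_j\rangle,\qquad\sum_i\|u_i\|^2+\sum_j\|v_j\|^2\le2k .
$$
Call row $i$ active if $\|u_i\|>\tau$, and column $j$ active if $\|v_j\|>\tau$. There are at most $2k/\tau^2$ active indices, and $|\Delta_{ij}|\le\tau$ unless both indices are active. For active indices and a large constant $C_3$, put
$$
h_i=\lceil C_3\ell\|u_i\|^2/\tau^2\rceil,\qquad h'_j=\lceil C_3\ell\|v_j\|^2/\tau^2\rceil .
$$

Draw independent standard Gaussian vectors $g_1,g_2,\dots$. For nonzero $x,y$, the probability that $\langle g_a,x\rangle$ and $\langle g_a,y\rangle$ differ in sign is the angle between $x$ and $y$, as a fraction of a straight angle. By Hoeffding's inequality, the first $h$ pairs of signs determine the cosine of that angle within $C\sqrt{\ell/h}$, except with probability $2N^{-4}$.

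Apply this to $(u_i,\bar v_j)$ with $h=h_i$ when $h_i\le h_j'$, and to $(\bar u_i,v_j)$ with $h=h_j'$ otherwise. By a union bound, some realization works for all active pairs. Fix one.

For each active row, record:

- its index and the number $h_i$;
- the norms of $u_i$ and $\bar u_i$, to accuracy $\tau/100$;
- the first $h_i$ signs of each of these two vectors.

Do the same for active columns. The record has at most $Ck\ell/\tau^2$ bits. For large $C_3$, the record alone determines an estimate of each active entry within $\tau/4$. Let $S_\tau$ consist of the active pairs whose estimate exceeds $3\tau/4$ in absolute value. This proves (B.1) and the bound on the size of the family.

**Counting sampled entries.** Apply the scalar case of (T1) and a union bound over $k$, $\tau$ and these families. With probability at least $1-N^{-7}$, every set in them satisfies
$$
\tfrac\alpha2|S_\tau|-Ck\ell/\tau^2\le|S_\tau\cap\Omega|\le2\omega\alpha|S_\tau|+Ck\ell/\tau^2 .
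$$
Put $\phi_{ij}=\sum_\tau\tau^21\{(i,j)\in S_\tau\}$. Multiplying by $\tau^2$ and summing over the $O(\ell)$ scales gives
$$
\tfrac\alpha2\sum_{i,j}\phi_{ij}-Ck\ell^2\le\sum_{i,j}\delta_{ij}\phi_{ij}\le2\omega\alpha\sum_{i,j}\phi_{ij}+Ck\ell^2 .
$$
Since $|\Delta_{ij}|\le1$, (B.1) implies $\Delta_{ij}^2/4-N^{-2}\le\phi_{ij}\le6\Delta_{ij}^2$. The lemma follows. ∎

### B.3 Proof of Lemma 3

(a) By (T1), each row and column of $\mathcal PM$ has squared norm at most $2\omega\alpha\|M\|_{rc}^2+C\ell\|M\|_{\max}^2\le C\alpha\rho^2$. We have $\|\mathbb EH\|_{op}=b$, and (T2) gives
$$
\|H-\mathbb EH\|_{op}\le C\|M\|_{rc}/\sqrt\alpha+C\sqrt\ell\,\|M\|_{\max}/\alpha\le C\rho/\sqrt\alpha .
$$

(b) We use a dyadic argument of the kind in Feige and Ofek (2005). There are at most $N^{a+a'}$ pairs of row and column sets of sizes $a,a'$. By (T1) and a union bound, all such pairs $I,J$ satisfy
$$
|\Omega\cap(I\times J)|\le2\omega\alpha|I||J|+C\ell\max(|I|,|J|).
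$$

Let $x,y$ be unit vectors. Deleting coordinates of magnitude below $1/N$ changes $x^{\mathsf T}Gy$ by at most $2N^{-1/2}\|G\|\le2\sqrt\alpha\|G\|$. Split the remaining coordinates of $x$ into $O(\ell)$ sets $I_a=\{i:2^{-a-1}<|x_i|\le2^{-a}\}$. Put $\beta_a=2^{-a}|I_a|^{1/2}$, so that $\sum_a\beta_a^2\le4$. Define $J_{a'}$ and $\beta'_{a'}$ similarly from $y$.

The block $G_{aa'}$ on $I_a\times J_{a'}$ satisfies $\|G_{aa'}\|^2\le\min(|I_a|,|J_{a'}|)\|G\|_{rc}^2$. Its contribution to $|x^{\mathsf T}Gy|$ is at most
$$
2^{-a-a'}|\Omega\cap(I_a\times J_{a'})|^{1/2}\|G_{aa'}\|\le C\beta_a\beta'_{a'}\big(\sqrt\alpha\|G_{aa'}\|+\sqrt\ell\,\|G\|_{rc}\big).
$$
Summing with the Cauchy–Schwarz inequality proves (b).

(c) This is the tangent-space bound of Candès and Recht (2009), for unequal probabilities. On $T_M$,
$$
\Pi_M\mathcal P\Pi_M=\sum_{i,j}\delta_{ij}\,\Pi_M(e_ie_j^{\mathsf T})\otimes\Pi_M(e_ie_j^{\mathsf T}).
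$$
Its mean lies between $\alpha I$ and $\omega\alpha I$. Each summand has norm at most $\|U_Me_i\|^2+\|V_Me_j\|^2\le2\rho^2/d^2\le2c_0^2\alpha/\ell^3$. Now apply (T1).

The constants can be chosen so that the total failure probability in (a)–(c) is at most $N^{-7}$. ∎

### B.4 Proof of Lemma 4

Let $A^+$ denote the pseudoinverse, and put $\Delta=A'-A$. The identity $U_A=AA^+$ gives $\|U_A\|_{rc}\le2R/d$. Since the two projectors have equal rank,
$$
\|U_A-U_{A'}\|_{op}=\|(I-U_A)U_{A'}\|_{op}=\|(I-U_A)\Delta A'^+\|_{op}\le2\|\Delta\|/d .
$$
Transposition gives the bounds for $V$. Finally,
$$
Q(A,A')=(I-U_A)\Delta\,A'^+\,\Delta(I-V_A)=(I-U_A)U_{A'}\,\Delta(I-V_A).
$$
The first expression gives the nuclear norm bound. The second gives the row bound, since every row of $(I-U_A)U_{A'}$ has norm at most $4R/d$. The column bound follows by transposition. ∎
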